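# The partial order alone characterises JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete order unit space is a JB-algebra if and only if its open cone, regarded only as a partially ordered set, is isomorphic to its opposite. No homogeneity, continuity, metric or manifold structure is assumed. This answers a question of Roelands and Tiersma, and it gives purely order-theoretic characterisations of real and complex C\*-algebras among operator systems. We also prove that every complete order unit space is determined, up to linear order isomorphism, by its underlying poset. Every order isomorphism is affine modulo a canonical commutative ideal.

## 1. Introduction

Throughout, an *order unit space* is a nonzero real Archimedean ordered vector space $V$ with an order unit $1$, **complete** in the order unit norm. Its positive cone is $V_+$, and its open cone is
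$$C_V=\{x: x\ge\varepsilon1\text{ for some }\varepsilon>0\}.$$
These are exactly the normal open cones in real Banach spaces [C2, Lemma 2.4]. We say that $V$ *is a JB-algebra* if it carries a JB-algebra product with identity $1$ and cone of squares $V_+$. Hermitian parts of unital real and complex C\*-algebras are the main examples.

An *order isomorphism* is a bijection $T$ with $x\le y\iff Tx\le Ty$. An *order anti-isomorphism* is a bijection $\Phi$ with $x\le y\iff\Phi x\ge\Phi y$. Neither term implies linearity, homogeneity or continuity.

### Known results

Chu [C1, C2] proved that $V$ is a JB-algebra exactly when $C_V$ is a linearly homogeneous Finsler symmetric cone. His characterisation of real C\*-algebras [C2] rests on this theorem. Its hypothesis involves a transitive linear group, an invariant tangent norm and analytic symmetries.

Inversion in a JB-algebra reverses the order of the open cone, and one may ask whether this property suffices. An order anti-isomorphism $J$ satisfying $J(\lambda x)=\lambda^{-1}Jx$ for $\lambda>0$ is called *gauge-reversing*. Such a map was shown to force a Jordan structure by Walsh in finite dimensions [W1], by Lemmens, Roelands and van Imhoff for strictly convex cones [LRI], and by Lemmens, Roelands and Wortel for reflexive spaces [LRW]. The best result is the following, which we use at the last step of our proof.

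**Theorem RT** (Roelands–Tiersma [RT, Theorems 1.1 and 1.4]). *If there is a gauge-reversing bijection $C_V\to C_W$, then $V$ and $W$ are linearly order isomorphic and are JB-algebras.*

In finite dimensions Walsh [W2] removed the homogeneity assumption. Roelands and Tiersma ask at the end of their introduction whether this can be done in infinite dimensions.

A companion problem is whether the order determines the linear structure. Kaplansky [K] proved this for $C(X)$. Schäffer [S] proved that *homogeneous* order isomorphisms of open cones are linear. Without homogeneity, affinity theorems of Alexandrov–Zeeman type are known for cones with enough extreme rays [AAS, LGI]. They are also known for classes of operator algebras [Mol, Mor, IR], most recently for complex C\*-algebras by El Khatiri [EK].

### New results

We solve both problems for all order unit spaces. Let $E_V$ be the set of pure states of $V$, and regard $V$ as a closed subspace of $\ell^\infty(E_V)$. Using pointwise products on $E_V$, define the *commutative part*
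$$N(V)=\{z\in\ell^\infty(E_V): zvv'\in V\text{ for all }v,v'\in V\}\subset V.$$
For a JB-algebra this is the largest ideal contained in the centre, although we shall not need that fact.

**Theorem A.** *For an order unit space $V$ the following are equivalent.*

1. *$V$ is a JB-algebra.*
2. *$C_V$ is order anti-isomorphic to itself.*
3. *$C_V$ is order anti-isomorphic to $C_W$ for some order unit space $W$.*
4. *$C_V$ is order isomorphic to the open unit ball of $V$.*

*In that case every order anti-isomorphism $\Phi:C_V\to C_W$ has the form $\Phi x=A(x^{-1}+n(x))$, where $A:V\to W$ is a linear order isomorphism and $n(x)\in N(V)$.*

An *upper set* is a set $\Omega\subset V$ with $\Omega+V_+\subset\Omega$. Examples are $V$, $V_+$ and $C_V$.

**Theorem B.** *Let $T:\Omega\to\Omega'$ be an order isomorphism between nonempty upper sets of order unit spaces $V$ and $W$. Then there are a linear order isomorphism $A:V\to W$ and an element $w\in W$ such that*
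$$Tx=w+A(x+n(x)),\qquad n(x)\in N(V)\quad(x\in\Omega).$$
*If $\Omega=C_V$ and $\Omega'=C_W$, one can take $w=0$.*

*In particular, $T$ is affine if $N(V)=0$. If $N(V)\neq0$, each of $V$, $V_+$ and $C_V$ has a non-affine order automorphism.*

**Corollary C.**

1. *A normal open cone in a real Banach space is a linearly homogeneous Finsler symmetric cone if and only if it is order anti-isomorphic to itself.*
2. *A complete real (resp. complex) unital operator system $\mathcal S$ is unitally completely order isomorphic to a real (resp. complex) C\*-algebra if and only if the open cone of $M_n(\mathcal S)_{sa}$ is order anti-isomorphic to itself for arbitrarily large $n$. For a single $n\ge4$ (resp. $n\ge2$), the condition holds exactly when $\mathcal S$ is unitally $n$-order isomorphic to such an algebra.*
3. *Two unital JB-algebras are Jordan isomorphic if and only if they are isomorphic as posets. The same holds with their closed cones, or their open cones, as the posets.*

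Three difficulties arise in infinite dimensions. The cone may have no extreme rays. The commutative part need not be a direct summand. Both occur for the continuous functions $[0,2]\to M_2(\mathbb C)_{sa}$ that are diagonal on $[1,2]$. Finally, order isomorphisms can be discontinuous, already on $\ell^\infty$.

Our main device is to average a monotone map along a ray. The average is smooth. Its first derivative gives the linear isomorphism, and its second derivative gives elements of $N(V)$.

Several other ingredients are adapted from earlier work. Recovering points from order ideals goes back to [K]. The correspondence between pure states and extreme vectors, and the use of totally ordered intervals, are modelled on [W1, W2, LRW, RT]. The use of semicontinuous extreme vectors comes from [RT].

## 2. Preliminaries

Let $K$ be the state space of $V$ and let $E=E_V$. We identify $V$ with the continuous affine functions on $K$ [Al, Theorem II.1.8] and write $x(\rho)$ for $\rho(x)$. Inequalities, infima and suprema of functions are pointwise on $K$ unless another set is named. **Products are always pointwise on $E$.**

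Let $U(V)$ be the set of infima of nonempty downward directed subsets of $V_+$. Its elements are bounded, affine and upper semicontinuous. We use four elementary facts.

**(F1)** A lower semicontinuous affine function $K\to(-\infty,\infty]$ attains its minimum on $E$ (Bauer's principle). So for $g\in U(V)$, an inequality $g\le h$ can be tested on $E$ when $h$ is lower semicontinuous and affine. The same holds when $h\in U(V)$, since then $h$ is an infimum of elements of $V$.

**(F2)** Let $\mathcal I\subset V$ be upward directed and let $g$ be upper semicontinuous. If $g<\sup\mathcal I$ everywhere on $K$, then $g<x$ for some $x\in\mathcal I$. Indeed, the sets $\{g<x\}$ form a directed open cover of $K$. The dual statement holds for infima.

**(F3)** For $g\in U(V)$, the set $\{x\in V:x>g\}\subset C_V$ is downward directed with infimum $g$. To see this, write $g=\inf\mathcal F$ with $\mathcal F$ directed. The set contains $x+\varepsilon1$ for all $x\in\mathcal F$ and $\varepsilon>0$. By (F2), any two of its members dominate such an element.

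**(F4)** Let $f,f'$ be real functions on a set and let $I$ be an interval. Suppose that for every $\mu\in I$ we have $\mu f\le f'$ or $\mu f\ge f'$, and that both cases occur. Then $f'=\mu f$ for some $\mu\in I$, because $I$ is connected and both conditions are closed.

### Ideals of the poset

Let $\Omega\subset V$ be a nonempty upper set. An *ideal* of $\Omega$ is a nonempty subset that is upward directed and downward closed in $\Omega$. Put
$$\Omega(\rho,t)=\{x\in\Omega:x(\rho)<t\}.$$

**Lemma 2.1.**

(a) *If $\rho\in E$ and $\Omega(\rho,t)\ne\emptyset$, then $\Omega(\rho,t)$ is a proper ideal, and $\rho$ is the only pure state bounded above on it.*

(b) *On every proper ideal $\mathcal I$ some pure state is bounded above. If there is only one such state $\rho$, and $r=\sup_{x\in\mathcal I}x(\rho)$, then*
$$\Omega(\rho,r)\subset\mathcal I\subset\{x:x(\rho)\le r\}.$$
*This applies in particular when $\mathcal I$ contains a nonempty $\Omega(\rho,t)$.*

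*Proof.* (a) Let $x,y\in V$ satisfy $x(\rho),y(\rho)<t$. The functional
$$P(a,b)=\inf\{z(\rho):z\in V,\ z\ge a,\ z\ge b\}$$
is sublinear on $V\times V$. By Hahn–Banach there are linear functionals $f,f'$ with $f(a)+f'(b)\le P(a,b)$ for all $a,b$, and with equality at $(x,y)$.

Testing on $(-a,0)$ and $(0,-a)$ with $a\ge0$ shows that $f,f'\ge0$. Testing on $(a,a)$ shows that $f+f'=\rho$. By purity, $f=\theta\rho$ and $f'=(1-\theta)\rho$ with $\theta\in[0,1]$. Hence $P(x,y)<t$, so some $z\ge x,y$ has $z(\rho)<t$.

Taking $x\in\Omega(\rho,t)$, we see that $\Omega(\rho,t)$ is directed and that every $y\in V$ with $y(\rho)<t$ is dominated by one of its members. Any other state is unbounded above on the set of such $y$. The ideal is proper because $\rho$ is unbounded above on $\Omega$.

(b) Let $h=\sup\mathcal I$. If $x\in\Omega$ and $x<h$ on $E$, then $x<h$ on $K$ by (F1), and so $x\in\mathcal I$ by (F2). The first two assertions follow, and the last follows from (a). ∎

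### The commutative part

Let $Z(V)=\{z\in\ell^\infty(E):zV\subset V\}$, the centre of $V$ (compare [Al, §II.7]). It is a closed unital subalgebra of $\ell^\infty(E)$ contained in $V$. The set
$$N=N(V)=\{z\in Z(V):zV\subset Z(V)\}$$
is a closed ideal of $Z(V)$. In particular, $N$ is stable under composition with continuous functions vanishing at $0$.

Call $\rho\in E$ *abelian* if $z(\rho)\neq0$ for some $z\in N$. Call $q\in U(V)$ an *atom* if $\max q=1$ and every $g\in U(V)$ with $g\le q$ is a multiple of $q$.

**Lemma 2.2.**

(a) *$NV\subset N$.*

(b) *For each $g\in U(V)$ there is $g^\circ\in U(V)$ that equals $g$ at non-abelian pure states and vanishes at abelian ones.*

(c) *If $v\in V$ vanishes at all non-abelian pure states, then $v\in N$.*

(d) *If $q$ is an atom and $q(\rho)>0$ for an abelian $\rho$, then $q|_E$ is the indicator function $\mathbf 1_\rho$.*

*Proof.* (a) For $z\in N$ and $v\in V$ we have $zv=z^{1/3}(z^{2/3}v)\in N\cdot Z(V)\subset N$.

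(b) The set $\Lambda=\{z\in N:0\le z\le1\}$ is upward directed, and at each abelian $\rho$ some member equals $1$. Write $g=\inf\mathcal F$ with $\mathcal F\subset V_+$ directed, and put
$$g^\circ=\inf\{(1-z)x:z\in\Lambda,\ x\in\mathcal F\}.$$

(c) The functions $(v+\|v\|1)^\circ$ and $(\|v\|1)^\circ$ agree on $E$, hence on $K$ by (F1). They are the limits along $\Lambda$ of $(1-z)(v+\|v\|1)$ and $(1-z)\|v\|$. Subtracting, we get $zv\to v$ pointwise on $K$, that is, weakly in $V$. Each $zv$ lies in the closed subspace $N$, so $v\in N$.

(d) Let $\sigma\ne\rho$ be pure. Choose $z_0\in N$ and $v\in V$ with $z_0(\rho)=v(\rho)=1$ and $v(\sigma)=0$. Then $z=\min(|z_0v|,1)\in\Lambda$. Write $q=\inf\mathcal F$ as in (b). The function $g=\inf\{zx:x\in\mathcal F\}$ belongs to $U(V)$, satisfies $g\le q$, and equals $zq$ on $E$. So $g$ is a multiple of $q$, and evaluation at $\rho$ gives $g=q$. Hence $q(\sigma)=0$. Finally $q(\rho)=1$, since $q$ attains its maximum on $E$. ∎

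### Differentiating discontinuous maps

Let $(\rho_\xi)_{\xi\in X}$ be a family of states of $V$, and write $\hat v(\xi)=v(\rho_\xi)$. Call a map $S:C_V\to\ell^\infty(X)$ *diagonal* if, for all $x,y$ and $\xi$,
$$\hat x(\xi)<\hat y(\xi)\ \Longrightarrow\ Sx(\xi)\le Sy(\xi).$$

**Lemma 2.3.** *Let $S$ be a linear combination of diagonal maps, and suppose $S$ takes values in a closed subspace $Y\subset\ell^\infty(X)$. For $\varphi\in C_c^\infty(0,\infty)$ and $j\ge1$ put*
$$c(\xi)=(-1)^j\int S(t1)(\xi)\,\varphi^{(j)}(t)\,dt.$$
*Then $c\,\hat v_1\cdots\hat v_j\in Y$ for all $v_1,\dots,v_j\in V$.*

*Proof.* Let $\operatorname{supp}\varphi\subset[a,b]$ with $a>0$, and let $\|v\|<a/2$. Put $\tau_\xi(t)=S(t1)(\xi)$.

If $S$ is diagonal, the functions $t\mapsto S(t1+v)(\xi)$ are monotone and uniformly bounded on $[a,b]$. Moreover, $S(t1+v)(\xi)$ lies between the one-sided limits of $\tau_\xi$ at $t+\hat v(\xi)$. So, for any $S$ as in the statement, these functions are uniformly bounded, have uniformly bounded variation, and equal $\tau_\xi(t+\hat v(\xi))$ for all but countably many $t$.

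The Riemann sums of
$$G(v)=\int S(t1+v)\varphi(t)\,dt$$
therefore converge uniformly on $X$. Hence $G(v)\in Y$, and
$$G(v)(\xi)=f_\xi(\hat v(\xi)),\qquad f_\xi(r)=\int\tau_\xi(t)\varphi(t-r)\,dt.$$
Each derivative of $f_\xi$ is bounded on $|r|<a/2$, uniformly in $\xi$. As $\varepsilon\to0$, the elements
$$\varepsilon^{-j}\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}\,G\Big(\varepsilon\sum_{i\in I}v_i\Big)$$
of $Y$ thus converge uniformly to $\xi\mapsto f_\xi^{(j)}(0)\,\hat v_1(\xi)\cdots\hat v_j(\xi)$. Finally, $f_\xi^{(j)}(0)=c(\xi)$. ∎

## 3. Order isomorphisms

**Proposition 3.1.** *Let $T:\Omega\to\Omega'$ be as in Theorem B.*

(a) *There is a bijection $\pi:E_V\to E_W$ such that $\pi\rho$ is the only pure state bounded above on $T\Omega(\rho,t)$, whenever this set is nonempty. Moreover,*
$$x(\rho)<x'(\rho)\ \Longrightarrow\ Tx(\pi\rho)\le Tx'(\pi\rho).\tag{1}$$

(b) *There is a linear order isomorphism $A:V\to W$ of the form $Av(\pi\rho)=c(\rho)v(\rho)$.*

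(c) *For each non-abelian $\rho\in E_V$, the number $Tx(\pi\rho)-c(\rho)x(\rho)$ does not depend on $x\in\Omega$.*

*Proof.* (a) Let $\Omega(\rho,t)\neq\emptyset$. By Lemma 2.1 there is a pure state $\psi$ bounded above on the proper ideal $T\Omega(\rho,t)$. Fix any such $\psi$. For large $s$, the proper ideal $T^{-1}\Omega'(\psi,s)$ contains $\Omega(\rho,t)$. Hence there is $r(s)\in\mathbb R$ with
$$\Omega(\rho,r(s))\subset T^{-1}\Omega'(\psi,s)\subset\{x:x(\rho)\le r(s)\}.$$
The middle sets exhaust $\Omega$, so $r(s)\to\infty$. It follows that

$(*)$ $\rho$ is bounded above on a set $B\subset\Omega$ if and only if $\psi$ is bounded above on $TB$.

By Lemma 2.1(a), each of $\rho,\psi$ in $(*)$ determines the other. Applying the same argument to $T^{-1}$ shows that every $\psi$ occurs. So $(*)$ defines a bijection $\pi$ with the stated property, and $T^{-1}$ induces $\pi^{-1}$.

For (1), put $t=x'(\rho)$ and let $r$ be the supremum of $\pi\rho$ on the ideal $T\Omega(\rho,t)$. This ideal contains $Tx$ and not $Tx'$. Lemma 2.1(b) gives $Tx(\pi\rho)\le r\le Tx'(\pi\rho)$.

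(b) Identify $E_W$ with $E=E_V$ through $\pi$, so that $V,W\subset\ell^\infty(E)$. For $x_0\in\Omega$, the map $Sx=T(x_0+x)$ is diagonal by (1). Put $\tau_\rho(t)=T(x_0+t1)(\rho)$.

Since $T$ maps onto an upper set, there is $R>1$ with $T(x_0+R1)\ge T(x_0+1)+1$. Choose a test function $\varphi\ge0$ with integral $1$ and with $\varphi\ge\delta>0$ on $[1,R]$. Lemma 2.3 with $j=1$ gives $cV\subset W$, where
$$c(\rho)=-\int\tau_\rho\varphi'=\int\varphi\,d\tau_\rho\ge\delta.$$
Likewise $dW\subset V$ for a bounded function $d$ with positive infimum. Then $cd$ belongs to $Z(W)$ and has positive infimum, so it is invertible in $Z(W)$. Thus
$$W=cdW\subset cV\subset W.$$
Let $A$ be multiplication by $c$.

(c) Let $x_0\in\Omega$ and the test function $\varphi$ now be arbitrary, and put $b(\rho)=\int\tau_\rho\varphi''$. Lemma 2.3 with $j=2$ gives $bvv'\in W=cV$ for all $v,v'\in V$. Hence $b/c\in N(V)$.

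Fix a non-abelian $\rho$. Then $\int\tau_\rho\varphi''=0$ for every $\varphi$, so the monotone function $\tau_\rho$ is affine on $(0,\infty)$. By (1), there is an affine function $\ell$ with
$$Tx(\rho)=\ell(x(\rho))\quad\text{whenever }x\in\Omega,\ x(\rho)>x_0(\rho).$$
The function $\ell$ does not depend on $x_0$, since any two choices agree at large arguments. Its slope is $c(\rho)$, by the formula in (b).

The same argument applies to $T^{-1}$ at $\rho$. Indeed, the corresponding function $b'$ satisfies $b'ww'\in V$ for $w,w'\in W=cV$, so $b'c^2\in N(V)$. The resulting affine function is $\ell^{-1}$.

For every $x\in\Omega$ we now have
$$Tx(\rho)\le\inf_{t>0}T(x+t1)(\rho)=\ell(x(\rho)).$$
Symmetrically, $x(\rho)\le\ell^{-1}(Tx(\rho))$. Hence $Tx(\rho)=\ell(x(\rho))$. ∎

*Proof of Theorem B.* Fix $x_0\in\Omega$ and put $w=Tx_0-Ax_0$. The element $n(x)=A^{-1}(Tx-w)-x$ vanishes at all non-abelian pure states, so it lies in $N(V)$ by Lemma 2.2(c). For open cones, each $\ell$ above maps $(0,\infty)$ onto itself and is therefore linear. So the same argument works with $w=0$.

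Suppose $N(V)\neq0$. Take a nonzero $z\in N(V)$ with $0\le z\le1$, and put
$$Tx=x+\tfrac12z\sin x.$$
This lies in $V$ by Lemma 2.2(a) and the power series for $\sin$. The map $T:V\to V$ is bijective by the contraction principle. At each pure state it acts by a function that fixes $0$ and has derivative in $[\frac12,\frac32]$. It is therefore an order automorphism of each of $V$, $V_+$ and $C_V$, and it is affine on none of them. ∎

## 4. Order anti-isomorphisms

Let $\Phi:C_V\to C_W$ be an order anti-isomorphism, with inverse $\Psi$. We construct a gauge-reversing bijection from it.

Take $\Phi1$ as the order unit of $W$. This changes the norm to an equivalent one and gives $\Phi1=1$. We write $\rho,\sigma$ for elements of $E=E_V$, and $\psi,\omega$ for elements of $F=E_W$. Every statement below has a symmetric version with $V$ and $W$ exchanged.

For a nonzero $q\in U(V)$ and a nonnegative function $f$ on the state space, put
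$$m(f/q)=\sup\{s\ge0:sq\le f\}.$$

### Step 1. Pure states correspond to atoms

**Lemma 4.1.** *For each $\rho\in E$ there are an atom $p_\rho\in U(W)$ and a nonincreasing function $\alpha_\rho:(0,\infty)\to(0,\infty)$ with*
$$\inf\{\Phi x:x(\rho)<t\}=\alpha_\rho(t)\,p_\rho.\tag{2}$$
*The function $\alpha_\rho$ tends to $\infty$ at $0$ and to $0$ at $\infty$. For $y\in C_W$,*
$$\Psi y(\rho)<t\ \Rightarrow\ m(y/p_\rho)\ge\alpha_\rho(t),\qquad m(y/p_\rho)>\alpha_\rho(t)\ \Rightarrow\ \Psi y(\rho)<t.\tag{3}$$
*The map $\rho\mapsto p_\rho$ is injective.*

*Proof.* Let $g_t$ be the left side of (2). By Lemma 2.1(a), $g_t\in U(W)$, and clearly $g_t$ is nonincreasing in $t$. By (F2),
$$y\in C_W,\quad y>g_t\ \Longrightarrow\ \Psi y(\rho)<t.\tag{4}$$
In particular $g_t\ne0$.

*Claim.* If $g\in U(W)$ and $g\le\lambda g_t$ for some $t$ and some $\lambda\in(0,1)$, then $g$ is comparable with every $g_r$.

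We may assume $g\ne0$. By (F3), $\mathcal I=\Psi\{y\in C_W:y>g\}$ is a proper ideal with $\inf\Phi\mathcal I=g$. It contains $C_V(\rho,t)$, because $y\ge g_t$ and $y>0$ imply $y>g$. By Lemma 2.1(b), for every $r$ we have $C_V(\rho,r)\subset\mathcal I$ or $\mathcal I\subset C_V(\rho,r)$. Applying $\Phi$ and taking infima proves the claim.

For $r>t$, the claim shows that every $\mu g_t$ with $\mu\in[0,1]$ is comparable with $g_r$. By (F4), $g_r$ is a multiple of $g_t$. So (2) holds for a function $p_\rho\in U(W)$ with maximum $1$.

The first implication in (3) follows from (2), and the second from (4). Taking $y=\lambda1$ in (3), for arbitrary $\lambda>0$, gives the two limits of $\alpha_\rho$.

Let $g\in U(W)$ be nonzero with $g\le p_\rho$. Since $\alpha_\rho$ is unbounded, the claim shows that $\mu g$ is comparable with $g_1$ for all $\mu\ge0$. By (F4), $g$ is a multiple of $g_1$. Hence $p_\rho$ is an atom.

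Finally, suppose $p_\rho=p_\sigma$, and choose $t$ with $\alpha_\sigma(t)<\alpha_\rho(1)$. By (3), $C_V(\rho,1)\subset C_V(\sigma,t)$. Lemma 2.1(a) gives $\sigma=\rho$. ∎

Symmetrically, we have atoms $q_\psi\in U(V)$ with
$$\inf\{x:\Phi x(\psi)<s\}=\beta_\psi(s)\,q_\psi.$$
The symmetric version of (3) gives
$$m(x/q_\psi)<m(x'/q_\psi)\ \Longrightarrow\ \Phi x(\psi)\ge\Phi x'(\psi).\tag{5}$$
Indeed, otherwise $s=\Phi x'(\psi)$ satisfies $\beta_\psi(s)\le m(x/q_\psi)<m(x'/q_\psi)$, which forces $\Phi x'(\psi)<s$.

We also have, for all $s,t>0$,
$$\alpha_\rho(t)\,p_\rho(\psi)<s\iff\beta_\psi(s)\,q_\psi(\rho)<t.\tag{6}$$
Both sides say that some $x\in C_V$ has $x(\rho)<t$ and $\Phi x(\psi)<s$. In particular,
$$p_\rho(\psi)>0\iff q_\psi(\rho)>0.\tag{7}$$

Call $\rho$ and $\psi$ *partners* if $q_\psi|_E=\mathbf 1_\rho$. Call a pure state *classical* if it has a partner.

**Lemma 4.2.**

(a) *$q_\psi|_E=\mathbf 1_\rho$ if and only if $p_\rho|_F=\mathbf 1_\psi$. In that case $m(x/q_\psi)=x(\rho)$ for all $x\in C_V$.*

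(b) *If $\psi$ is not classical, then $q_\psi$ vanishes at every classical $\rho$.*

(c) *Every abelian pure state is classical.*

*Proof.* (a) Suppose $q_\psi|_E=\mathbf 1_\rho$ and $p_\rho(\omega)>0$. Then $q_\omega(\rho)>0$ by (7), and $q_\omega(\rho)q_\psi\le q_\omega$ by (F1). Since $q_\omega$ is an atom, $q_\omega=q_\psi$, and so $\omega=\psi$. Thus $p_\rho|_F=\mathbf 1_\psi$. The converse is symmetric, and the formula for $m$ follows from (F1).

(b) If $\rho$ is classical and $q_\psi(\rho)>0$, then $p_\rho(\psi)>0$. So $\psi$ is the partner of $\rho$.

(c) Let $\psi$ be abelian and choose $\rho$ with $q_\psi(\rho)>0$. Then $p_\rho(\psi)>0$, and Lemma 2.2(d) gives $p_\rho|_F=\mathbf 1_\psi$. ∎

### Step 2. A power law at non-abelian states

**Lemma 4.3.** *For non-abelian $\psi\in F$ and $\rho\in E$ there are $k_\psi,l_\rho>0$ with*
$$\Phi x(\psi)=m(x/q_\psi)^{-k_\psi},\qquad\Psi y(\rho)=m(y/p_\rho)^{-l_\rho}.\tag{8}$$
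*If in addition $q_\psi(\rho)>0$, then*
$$l_\rho=1/k_\psi,\qquad p_\rho(\psi)=q_\psi(\rho)^{k_\psi}.\tag{9}$$

*Proof.* For $\lambda>0$, the map $T_\lambda y=\Phi(\lambda\Psi y)$ is an order automorphism of $C_W$. Choose $s$ with $\beta_\psi(s)<\lambda\beta_\psi(1)$. By the symmetric version of (3), $y(\psi)<1$ implies $T_\lambda y(\psi)<s$. So the bijection of pure states induced by $T_\lambda$ fixes $\psi$.

By Proposition 3.1(c), $T_\lambda y(\psi)$ is an affine function of $y(\psi)$. This function maps $(0,\infty)$ onto itself, so
$$T_\lambda y(\psi)=\gamma(\lambda)\,y(\psi),\qquad\gamma(\lambda)=\Phi(\lambda1)(\psi).$$
The function $\gamma$ is multiplicative because $T_\lambda T_\mu=T_{\lambda\mu}$. It is nonincreasing, and it is nonconstant because $\lambda1\ge\Psi(\frac12\cdot1)$ for large $\lambda$. Hence $\gamma(\lambda)=\lambda^{-k_\psi}$ with $k_\psi>0$. Comparing $x$ with the elements $\lambda1$ by (5) gives the first formula in (8). The second is symmetric.

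By (3) and (8), $\alpha_\rho(t)=t^{-1/l_\rho}$ and $\beta_\psi(s)=s^{-1/k_\psi}$. So (6) says that
$$t^{-1/l_\rho}p_\rho(\psi)=t^{-k_\psi}q_\psi(\rho)^{k_\psi}\qquad(t>0).$$
This gives (9). ∎

The formulas (8) pass to limits. Let $\mathcal F\subset1+V_+$ be nonempty and downward directed, and put $g=\inf\mathcal F$ and $h=\sup\Phi\mathcal F$. Then $0<h\le1$ and $1-h\in U(W)$. For non-abelian $\psi$ and $\rho$,
$$h(\psi)=m(g/q_\psi)^{-k_\psi},\qquad g(\rho)=m(h/p_\rho)^{-l_\rho}.\tag{10}$$
The first formula holds because $m(g/q_\psi)=\inf_{x\in\mathcal F}m(x/q_\psi)$. For the second, let $0\le s<m(h/p_\rho)$. Then $sp_\rho<h$ everywhere, so (F2) gives $x\in\mathcal F$ with $sp_\rho<\Phi x$. Hence $m(h/p_\rho)=\sup_{x\in\mathcal F}m(\Phi x/p_\rho)$.

### Step 3. The exponent is one

Let $E_0$ be the set of non-classical states in $E$. By Lemma 4.2(c), they are all non-abelian.

**Lemma 4.4.** *Let $\rho\in E_0$. There is exactly one $\psi\in F$ with $p_\rho(\psi)=1$. It is non-classical and satisfies $q_\psi(\rho)=1$. For $\sigma\in E_0$ and $0<s<1$,*
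$$m\big((1-sp_\rho)/p_\sigma\big)^{-l_\sigma}=1+\big((1-s)^{-l_\rho}-1\big)\,q_\psi(\sigma).\tag{11}$$

*Proof.* Write $p=p_\rho$ and $t(s)=(1-s)^{-l_\rho}-1$. By (F1) there is $\psi$ with $p(\psi)=1$. Any such $\psi$ is non-classical by Lemma 4.2(b), and $q_\psi(\rho)=1$ by (7) and (9).

For $0\le s<1$ define a function on $E_0$ by
$$a_s(\sigma)=m\big((1-sp)/p_\sigma\big)^{-l_\sigma}-1.$$
These functions are nondecreasing in $s$, and $a_s(\rho)=t(s)$.

By (F3), the set $\{y\in C_W:y<1-sp\}$ is upward directed with supremum $1-sp$. Let $g_s$ be the infimum of its image under $\Psi$. Then $g_s$ is nondecreasing in $s$ and $g_s-1\in U(V)$. By (10), $g_s-1=a_s$ on $E_0$.

*Claim.* If $0<s<1$ and $b\in U(V)$ satisfies $b\le g_s-1$, then $b|_{E_0}$ is a multiple of $a_s$.

Write $1+b=\inf\mathcal F$ with $\mathcal F\subset1+V_+$ directed, and let $h=\sup\Phi\mathcal F$. For non-abelian $\omega$, (10) gives
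$$h(\omega)=m\big((1+b)/q_\omega\big)^{-k_\omega}\ge m(g_s/q_\omega)^{-k_\omega}=1-sp(\omega).$$
By Lemma 2.2(b) and (F1), $(1-h)^\circ\le sp$. As $p$ is an atom, there is $c\in[0,s]$ such that $h=1-cp$ at all non-abelian pure states.

For $\sigma\in E_0$, the atom $p_\sigma$ vanishes at all abelian pure states, by Lemma 4.2. So (F1) gives $m(h/p_\sigma)=m((1-cp)/p_\sigma)$. By (10), $b=a_c$ on $E_0$.

Thus the restrictions to $E_0$ of all such functions $b$ form a totally ordered set. This set contains $\mu a_s$ for every $\mu\in[0,1]$. The claim follows from (F4).

Apply the claim to $b=g_{s'}-1$ with $s'<s$. It shows that $a_s=t(s)f$ for a single function $f$ on $E_0$, with $f(\rho)=1$. By (10) at $\psi$ and by (9),
$$m(g_s/q_\psi)=(1-s)^{-1/k_\psi}=1+t(s).$$
Hence $1+t(s)f\ge(1+t(s))q_\psi$ on $E_0$. Letting $s\to1$ gives $f\ge q_\psi$ on $E_0$.

Since $q_\psi$ vanishes on $E\setminus E_0$, (F1) gives $t(s)q_\psi\le g_s-1$. By the claim, $q_\psi|_{E_0}$ is a multiple of $f$. Evaluation at $\rho$ shows that $q_\psi|_{E_0}=f$, which is (11).

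This identity also determines $q_\psi$ on all of $E$ from $\rho$ alone. Hence $\psi$ is unique, by (F1) and the injectivity of $\psi\mapsto q_\psi$. ∎

**Lemma 4.5.** *We have $k_\psi=1$ for every non-classical $\psi$.*

*Proof.* Let $\rho$ be the unique pure state with $q_\psi(\rho)=1$, given by the symmetric version of Lemma 4.4. Since $\psi$ is not classical, there is $\sigma\ne\rho$ with $a:=q_\psi(\sigma)>0$. By uniqueness, $a<1$. Both $\rho$ and $\sigma$ are non-classical.

Choose $\omega$ with $p_\sigma(\omega)=1=q_\omega(\sigma)$, and put $k=k_\psi$. By (9), $l_\rho=l_\sigma=1/k$ and $k_\omega=k$.

Evaluation at $\omega$ shows that $m((1-sp_\rho)/p_\sigma)\le1-sp_\rho(\omega)$. So (11) gives
$$1+\big((1-s)^{-1/k}-1\big)q_\psi(\sigma)\ge\big(1-sp_\rho(\omega)\big)^{-1/k}.$$
Comparing derivatives at $s=0$ yields $q_\psi(\sigma)\ge p_\rho(\omega)$. Exchanging $V$ and $W$ gives the reverse inequality. We may also exchange the pairs $(\rho,\psi)$ and $(\sigma,\omega)$. Therefore
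$$q_\psi(\sigma)=p_\rho(\omega),\qquad q_\omega(\rho)=p_\sigma(\psi).$$
Using (9) twice,
$$a=p_\rho(\omega)=q_\omega(\rho)^k=p_\sigma(\psi)^k=q_\psi(\sigma)^{k^2}=a^{k^2}.$$
Since $0<a<1$, we get $k=1$. ∎

Let $X$ be the set of pairs of partners. We regard $X$ as a subset of both $E$ and $F$, and we extend functions on $X$ by zero to either set. By (5) and Lemma 4.2(a), the map $x\mapsto-\Phi x|_X$ is diagonal in the sense of Lemma 2.3, with $\hat v=v|_X$.

**Lemma 4.6.** *We have $k_\psi=1$ for every non-abelian $\psi$.*

*Proof.* Suppose $k=k_\psi\ne1$. By Lemma 4.5, $\psi$ has a partner $\rho$. Write $\xi=(\rho,\psi)\in X$. By (8), $\Phi x(\psi)=x(\rho)^{-k}$, and hence $\Psi y(\rho)=y(\psi)^{-1/k}$.

By Lemma 4.5 and (8), the map
$$Sx=\Phi x-2\Phi(2x)$$
takes values in the space of elements of $W$ that vanish on $F\setminus X$. This is a closed subspace of $\ell^\infty(X)$. Apply Lemma 2.3 with $j=2$ and a nonzero $\varphi\ge0$. We get $b\in\ell^\infty(X)$ with $bvv'\in W$ for all $v,v'\in V$, and
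$$b(\xi)=(1-2^{1-k})\,k(k+1)\int t^{-k-2}\varphi(t)\,dt\ne0.$$
The same argument for $\Psi$ gives $b'\in\ell^\infty(X)$ with $b'(\xi)\neq0$ and $b'ww'\in V$ for all $w,w'\in W$.

Taking $v=b'ww'$ and $v'=1$ gives $bb'ww'\in W$. Hence $bb'\in N(W)$, and $bb'$ does not vanish at $\psi$. This contradicts the assumption that $\psi$ is non-abelian. ∎

### Step 4. Correcting the map on the commutative part

For $x\in C_V$ define a function on $F$ by
$$Jx(\psi)=1/m(x/q_\psi).$$
By Lemma 4.6, it agrees with $\Phi x$ at all non-abelian $\psi$.

**Lemma 4.7.** *$Jx\in C_W$.*

*Proof.* Write $N=N(W)$. Its elements vanish outside $X$, by Lemma 4.2(c). We first show that
$$z\hat v\in N\qquad(z\in N,\ v\in V).\tag{12}$$

Choose $R>1$ with $\Phi(R1)\le\frac12\cdot1$, and a test function $\varphi\ge0$ equal to $1$ on $[1,R]$. As in Lemma 2.3, monotonicity makes the Riemann sums of
$$c=\int\Phi(t1)\varphi'(t)\,dt$$
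converge in $W$. Integration by parts gives $c\ge\frac12$.

For $z\in N$ with $z\ge0$, the map $x\mapsto-z\,\Phi x$ is diagonal. It takes values in $N$ by Lemma 2.2(a). Lemma 2.3 with $j=1$ gives $zc\hat v\in N$. Also $z/c\in N$, by Lemma 2.2(a) and uniform approximation of $1/c$ by polynomials in $c$. Replacing $z$ by $z/c$ proves (12) for $z\ge0$, and hence for all $z\in N$.

Now choose a test function $\chi$ with $\int\chi(\lambda)\lambda^{-1}d\lambda=1$, and put
$$Gx=\int\Phi(\lambda x)\chi(\lambda)\,d\lambda\in W,\qquad\Delta(t)=G(t1)-t^{-1}1\quad(t>0).$$
Again the Riemann sums converge in norm. By Lemma 4.6, $\Delta(t)$ vanishes at all non-abelian pure states. So $\Delta(t)\in N$ by Lemma 2.2(c). The map $\Delta$ is norm continuous, because
$$G(t1)=t^{-1}\int\Phi(\lambda1)\chi(\lambda/t)\,d\lambda.$$

Fix $x\in C_V$ and $\psi\in F$, and put $t=m(x/q_\psi)$. By (5), $\Phi(\lambda x)(\psi)=\Phi(\lambda t1)(\psi)$ for all but countably many $\lambda$. Hence
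$$(Gx-Jx)(\psi)=\Delta\big(m(x/q_\psi)\big)(\psi).$$
This equals $\Delta(\hat x(\psi))(\psi)$ on $X$ and vanishes outside $X$.

The values of $\hat x$ lie in a compact subinterval of $(0,\infty)$. On that interval $\Delta$ is a uniform limit of polynomials $\sum_iz_it^i$ with coefficients $z_i\in N$, for example its Bernstein polynomials. So $Gx-Jx$ is a uniform limit of functions $\sum_iz_i\hat x^i$. These lie in $N$ by (12). Thus $Jx\in W$.

Finally, $m(x/q_\psi)\le\|x\|$, so $Jx\ge\|x\|^{-1}1$. ∎

**Proposition 4.8.** *The map $J:C_V\to C_W$ is a gauge-reversing bijection.*

*Proof.* By its definition, $J$ is order-reversing and homogeneous of degree $-1$. By symmetry, $J'y(\rho)=1/m(y/p_\rho)$ defines an order-reversing map $J':C_W\to C_V$. It suffices to show that $J'J$ is the identity, as the same argument applies to $JJ'$.

If $\rho$ has a partner $\psi$, then Lemma 4.2(a) gives
$$J'Jx(\rho)=1/Jx(\psi)=x(\rho).$$
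If $\rho$ is non-classical, then $p_\rho$ vanishes at all abelian pure states, and $Jx=\Phi x$ at all other pure states. By (F1), (8) and $l_\rho=1$,
$$m(Jx/p_\rho)=m(\Phi x/p_\rho)=1/x(\rho).$$
So again $J'Jx(\rho)=x(\rho)$. ∎

## 5. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* In a unital JB-algebra, inversion is an order anti-isomorphism of the open cone [AS, Lemma 1.31]. So condition 1 implies condition 2, which trivially implies condition 3. Proposition 4.8 and Theorem RT show that condition 3 implies condition 1.

If $V$ is a JB-algebra, the Cayley transform $x\mapsto1-2(1+x)^{-1}$ is an order isomorphism of $C_V$ onto the open unit ball. So condition 1 implies condition 4. The ball is order anti-isomorphic to itself through $x\mapsto-x$, so condition 4 implies condition 2.

For the formula for $\Phi$, apply Theorem B to the order isomorphism $x\mapsto\Phi(x^{-1})$ from $C_V$ onto $C_W$. ∎

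*Proof of Corollary C.* For part 1, Chu's theorem [C2, Theorem 3.1] says that the normal linearly homogeneous Finsler symmetric cones are exactly the open cones of unital JB-algebras, up to equivalence of norms. Apply Theorem A.

For part 2, Tiersma [T, Theorem 1.2] proved the same two statements with the order condition replaced by "$M_n(\mathcal S)_{sa}$ is a JB-algebra". By Theorem A the two conditions are equivalent.

For part 3, an order isomorphism of the algebras, of their closed cones or of their open cones gives a linear order isomorphism $A$ by Theorem B. Composing $A$ with the quadratic representation of $(A1)^{-1/2}$ makes it unital. A unital linear order isomorphism of JB-algebras is a Jordan isomorphism [AS, Theorem 2.80]. The converse is clear. ∎

**Remarks.** Completeness cannot be dropped from Theorem A. The space $C^1[0,1]$ with the pointwise order satisfies condition 2 but is not a JB-algebra. Also, some further condition, such as Chu's orientation or the matrix levels in Corollary C, is needed to pass from JB-algebras to C\*-algebras, since the Albert algebra satisfies all the conditions of Theorem A.
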